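\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{\Large \bf The number of vertices and the topology of a typical colored triangulation of a 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
A random gluing of tetrahedra is almost never a manifold, and little is known about the gluings which are. For colored triangulations with $n$ tetrahedra, Chapuy and Perarnau proved that the number of orientable 3-manifold triangulations is $n^{n/6}$ up to an exponential factor. They also showed that a uniformly chosen one has $O(n/\log n)$ vertices, and they expected the true number to be $O(\log n)$, as it is for random surfaces. In this article we determine the order of the number of vertices and find that it is $n^{2/3}$, so that this expectation fails. We further prove that the exponential factor has a growth constant, and that the typical manifold is a connected sum of $(1/6+o(1))n$ copies of $S^2\times S^1$ with a manifold triangulated by $o(n)$ tetrahedra. To do this, we adapt the method of edge flips which Bonzom used to maximize the number of edges in gluings of balls. Flips take a typical triangulation apart along 2-edge-cuts of its vertex links. Wherever no flip is available, Euler's formula produces short cycles which make the triangulation too cheap to describe for it to be typical.
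\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

When $n$ triangles are glued along their sides uniformly at random, the result is always a surface, and its typical shape is well understood. It is connected, its number of vertices is of order $\log n$, and its genus is therefore nearly as large as possible \cite{PS, Gamburd}.

The same experiment with tetrahedra rarely produces a manifold \cite{DT}, because the links of the vertices have no reason to be spheres. A model of random 3-manifolds is obtained by conditioning on the event that they all are. This is also the sum over topologies of simplicial quantum gravity, which has long been known to have superexponentially many terms \cite{ADJ}. The conditioning is severe, and it makes even the simplest statistics hard to reach.

{\bf Colored triangulations} are a convenient setting for this problem. They represent all closed 3-manifolds and are encoded by graphs with colored edges \cite{FGG, Lins}. Two regimes are under control. Without the manifold condition, a uniform colored triangulation has only four vertices with high probability \cite{Carrance}. At the other extreme, the triangulations with nearly as many edges as possible have been classified \cite{GS}, and Bonzom has described those which maximize the number of edges when they are built from prescribed balls \cite{Bonzom}.

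The uniform distribution on colored triangulations of orientable 3-manifolds was studied by Chapuy and Perarnau \cite{CP}. Let $M_3(n)$ be the number of those triangulations with $n$ labeled tetrahedra. To our knowledge their results are still the best available. They are the following.
\begin{itemize}
\item The ratio $M_3(n)/n!$ lies between $C^{-n}n^{n/6}$ and $C^n n^{n/6}$ for some constant $C$.
\item A uniform triangulation has $O(n/\log n)$ vertices with high probability.
\end{itemize}
They left open the {\bf order of the number of vertices}, and wrote that it is natural to expect $O(\log n)$. We settle this problem here. Our main results are as follows.
\begin{itemize}
\item {\bf Theorem \ref{thm:Structure}} describes the combinatorics of a typical triangulation. It also gives $M_3(n)/n! = n^{n/6}\gamma^{\,n+o(n)}$, where the constant $\gamma$ is defined by a finite-dimensional maximization.
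\item {\bf Theorem \ref{thm:Vertices}} states that the number of vertices lies between two constant multiples of $n^{2/3}$, except with probability $e^{-\kappa n^{2/3}}$. It also determines the ratio of two consecutive counting numbers up to a bounded factor.
\item {\bf Theorem \ref{thm:Topology}} states that a typical triangulation is connected and represents the connected sum of $(1/6+o(1))n$ copies of $S^2\times S^1$ with a manifold which has a triangulation of size $o(n)$.
\end{itemize}

The exponent $2/3$ has a simple origin. A handle can be attached between two arbitrary places using six tetrahedra, and a new vertex can be created anywhere using two. Since a typical triangulation has of order $n$ handles, six tetrahedra are worth a factor $n^2/n$, and two of them are worth $n^{1/3}$. A new vertex has of order $n$ possible positions, so that the balance is reached at $n^{2/3}$ vertices. The difficulty is to prove that two tetrahedra are never worth more than $n^{1/3}$. Estimates which hold up to exponential factors cannot give this for every $n$, and a structure theorem is needed.

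The key idea comes from \cite{Bonzom}. There, two edges of the dual graph which share at least two bicolored cycles are {\bf flipped}, and this increases the number of edges of the triangulation. If no such flip exists, Euler's formula provides a short face in a planar bubble, and a local analysis around that face shows that the gluing is not optimal. The optimal gluings thus come apart along 2-edge-cuts. We use the same alternative to {\bf maximize the entropy} instead of the number of edges. Flips create vertices, and the counting controls the price of each of them. In the absence of flips, the short faces allow us to recover some edges of the graph from the others, which lowers the entropy.

Several other tools are borrowed. The pairs of edges which we flip are the $\rho$-pairs of crystallization theory, whose topological meaning is classical \cite{Lins, BG}. The first bound of Proposition \ref{prop:Encoding} is obtained by the planar encoding of \cite{CP}. The passage from a growth constant to a ratio estimate follows the pattern theorems initiated by Kesten \cite{Kesten}.

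We do not obtain $\gamma$ in closed form and we do not identify the small summand in Theorem \ref{thm:Topology}. We also make no claim about the separate question of an exponential bound for triangulated spheres \cite{DJ}, for which we refer to the recent article \cite{DP}.

Section \ref{sec:Graphs} introduces colored graphs and the main question. Section \ref{sec:Tools} contains the tools: flips in Section \ref{sec:Flips}, the reduction of a graph by flips in Section \ref{sec:Reduction}, and the enumeration of the two kinds of objects which this reduction produces in Sections \ref{sec:Assemblies} and \ref{sec:Rigid}. The main theorems are stated and proved in Section \ref{sec:Typical}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Colored triangulations of 3-manifolds} \label{sec:Graphs}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Colored graphs, faces and bubbles}

The colors are $0,1,2,3$, and the letters $a,b,c,d$ stand for the four colors in some order. The letters $C$ and $\kappa$ denote large and small positive constants which may change from line to line.

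\begin{definition}[Colored graphs]
A colored graph of size $p$ has $p$ labeled white vertices and $p$ labeled black vertices. It is given by four bijections $\sigma_0,\dotsc,\sigma_3$ from the white vertices to the black ones, an edge of color $c$ joining $x$ to $\sigma_c(x)$. It need not be connected.
\begin{itemize}
\item An $\{a,b\}$-{\bf face} is a cycle whose edges alternate the colors $a$ and $b$. There are $F_{ab}$ of them.
\item A $\hat d$-{\bf bubble} is a connected component of the graph obtained by removing the edges of color $d$. There are $v_d$ of them, and we set $v=v_0+v_1+v_2+v_3$.
\item A {\bf melon} is a connected component with two vertices.
\end{itemize}
\end{definition}

A colored graph of size $p$ is dual to an oriented colored triangulation with $n=2p$ tetrahedra. The edges of the triangulation correspond to the faces, and its {\bf vertices correspond to the bubbles}.

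A $\hat d$-bubble is embedded in an orientable surface by placing the colors in the cyclic order $(abc)$ around white vertices and in the reverse order around black vertices. The faces of this map are its bicolored cycles, and the surface is the link of the corresponding vertex. The triangulation is thus a closed orientable 3-manifold if and only if all bubbles are planar \cite{FGG}.

We denote by $\cM_p$ the set of colored graphs of size $p$ whose bubbles are all planar. For those graphs Euler's formula reads $F_{ab}+F_{ac}+F_{bc}=p+2v_d$. Summing over $d$ gives
\begin{equation} \label{Euler}
\sum_{a<b}F_{ab}=2p+v .
\end{equation}

\subsection{The uniform distribution}

For a function $f$ on $\cM_p$ which does not depend on the labels, we set
\begin{equation}
\langle f\rangle_p=\frac{1}{(p!)^2}\sum_{G\in\cM_p}f(G),\qquad m_p=\langle 1\rangle_p .
\end{equation}
In the notation of \cite{CP}, $m_p=M_3(2p)/(2p)!$. We write $\PP_p$ and $\EE_p$ for the uniform distribution on $\cM_p$, so that $\EE_p f=\langle f\rangle_p/m_p$.

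This normalization is suited to double counting. Suppose that an operation adds $r$ white and $r$ black vertices to a graph $G$. Suppose that it can be performed in at least $\alpha(G)$ ways, and that the outcome $G'$ can be undone in at most $\beta(G')$ ways. The new vertices can be given labels in $((p+r)!/p!)^2$ ways, the old ones keeping their relative order. Therefore
\begin{equation} \label{Switching}
\langle\alpha f\rangle_p\leq\langle\beta f'\rangle_{p+r}
\end{equation}
for all non-negative functions such that $f(G)\leq f'(G')$ whenever $G'$ is an outcome of $G$.

{\bf Main question.} Find the order of $v$ under $\PP_p$ as $p\to\infty$, and describe the typical elements of $\cM_p$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Edge flips, assemblies and short faces} \label{sec:Tools}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Edge flips} \label{sec:Flips}

We identify an edge of a given color with its white endpoint.

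\begin{definition}[Flips]
The flip of the edges of color $c$ at two white vertices $x\neq x'$ replaces $\sigma_c$ with $\sigma_c\circ(x\,x')$. Let $I$ be the set of colors $a\neq c$ such that the two edges lie on the same $\{c,a\}$-face.
\begin{itemize}
\item The two edges form a {\bf $\rho_2$-pair of type $(c,d)$} if $I=\{a,b\}$.
\item They form a {\bf $\rho_3$-pair} if $I=\{a,b,d\}$. A $\rho$-pair is a pair of either kind.
\item Their flip is a {\bf join} if they lie in different $\hat d$-bubbles for every $d\neq c$.
\end{itemize}
\end{definition}

The $\{c,a\}$-faces correspond to the cycles of $\sigma_a^{-1}\sigma_c$. A flip thus splits one $\{c,a\}$-face in two if $a\in I$, and merges two of them otherwise.

\begin{lemma} \label{lemma:Flip}
The following flips preserve $\cM_p$.
\begin{enumerate}
\item The flip of a $\rho_2$-pair of type $(c,d)$ splits one $\hat d$-bubble in two, and increases $v$ by 1.
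\item The flip of a $\rho_3$-pair splits the three bubbles which contain it, and increases $v$ by 3. Its inverse is a join.
\item A join merges three pairs of bubbles, and decreases $v$ by 3.
\end{enumerate}
When a bubble is split, each of its two split faces leaves one piece in each half.
\end{lemma}

\begin{proof}
Consider the bubble or bubbles with colors $c,a,b$ which contain the two edges. After the flip their vertices form at most two components, since each component contains one of the new edges.

If $a,b\in I$, the Euler characteristic goes from 2 to 4. There are then two components, both planar, and each contains one new edge and hence one piece of each split face. If exactly one of $a,b$ is in $I$, the Euler characteristic remains 2. The merged face contains both new edges, so there is a single, planar, component. If the two edges lie in different bubbles, the Euler characteristic goes from 4 to 2 and there is a single component for the same reason. The lemma follows by applying this to the three triples of colors which contain $c$.
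\end{proof}

We will enlarge graphs with the following operation.

\begin{definition}[Chains]
Let $r\in\{2,3\}$, let $c_0,\dotsc,c_r$ be distinct colors, and let $u,u'$ be white vertices of $G\in\cM_p$. Add $r$ melons with white vertices $x_1,\dotsc,x_r$ and black vertices $\bar x_1,\dotsc,\bar x_r$, and set $x_0=u$, $x_{r+1}=u'$. An $r$-chain from $u$ to $u'$ is attached by flipping the edges of color $c_i$ at $x_i$ and $x_{i+1}$, for $i=0,\dotsc,r$.
\end{definition}

\begin{lemma} \label{lemma:Chain}
All those flips are joins if $r=3$. The same holds if $r=2$ and $u,u'$ lie in different $\hat d$-bubbles, where $d$ is the unused color. In that case $v_d$ decreases by one, while for $d'\neq d$ no two $\hat d'$-bubbles of $G$ are merged. Given the colors, the operation can be undone from the knowledge of either $u$ or $x_1$.
\end{lemma}

\begin{proof}
Each of the first $r$ flips involves an isolated melon and is thus a join. Consider the last flip and a color $d\neq c_r$. If $d$ is one of the $c_i$, the $\hat d$-bubble of $x_r$ only contains new vertices. If $d$ is unused, it is the bubble of $u$. This shows that the last flip is a join. For each used color, the chain is cut in two when that color is removed, which gives the statement on bubbles.

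In the outcome, $x_i$ and $\bar x_i$ are joined by the two colors other than $c_{i-1}$ and $c_i$. Moreover $\bar x_1$ is the $c_0$-neighbor of $u$, and $x_{i+1}$ is the $c_i$-neighbor of $\bar x_i$. The whole chain is therefore found from $u$ or from $x_1$.
\end{proof}

\subsection{Removing the $\rho$-pairs} \label{sec:Reduction}

Flipping a $\rho_2$-pair may create other ones, and we need to keep the cost of recording the flips under control. A {\bf round} of type $(c,d)$ consists in flipping $\rho_2$-pairs of that type until none is left. It terminates because $v$ increases.

\begin{lemma} \label{lemma:Reduction}
Let $\eta>0$. Any $G\in\cM_p$ can be turned into a graph $G^\flat$ by at most $8/\eta$ rounds, and $G^\flat$ into a graph $G^\circ$ by flips of $\rho_3$-pairs, in such a way that at most $24\eta p$ edges of $G^\circ$ belong to a $\rho$-pair.

Moreover, a given graph is the outcome of a round with at most $k$ flips for at most
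\begin{equation} \label{RoundCost}
12\sum_{j\leq 2k}\binom{p}{j}4^j
\end{equation}
initial graphs.
\end{lemma}

\begin{proof}
Let $N_c$ be the number of classes of white vertices for the relation of lying on the same three faces containing the color $c$. Let $N_{c,d}$ be the number of classes for the relation of lying on the same $\{c,a\}$-face and the same $\{c,b\}$-face. We set $D_{c,d}=N_c-N_{c,d}\geq0$. It vanishes if and only if there is no $\rho_2$-pair of type $(c,d)$.

We use the following consequence of Lemma \ref{lemma:Flip}. When a flip splits a bubble, two vertices which lie on a common unsplit face of that bubble stay in the same half. They are therefore not separated in either of its split faces.

\begin{description}
\item[Flip of a $\rho_2$-pair of type $(c,d)$] The number $N_{c,d}$ increases by one. Indeed, the class of the flipped edges splits in two, and every other class lies on an unsplit face. The number $N_a$ does not increase, because the vertices of one of its classes share an $\{a,b\}$-face, and the same goes for $N_b$. Finally $N_d$ does not increase, because no face containing the color $d$ is split.

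\item[Flip of a $\rho_3$-pair of color $c$] As above, each $N_{c,d}$ increases by one and $N_{c'}$ does not increase for $c'\neq c$. The numbers $N_{c',d'}$ cannot decrease, since faces are only split. It remains to consider $N_c$. A class other than that of the flipped edges lies on some unsplit $\{c,a\}$-face. It stays intact, as is seen in the two bubbles containing that face. The class of the flipped edges splits in exactly two, because its division by one face determines its division by the two others. Hence none of the twelve numbers $D_{c,d}$ increases.
\end{description}

At the end of a round of type $(c,d)$ with $k$ flips we have $N_c=N_{c,d}$. Therefore $N_c$ has changed by $k-D_{c,d}$, where $D_{c,d}$ is taken at the start of the round, while $v$ has increased by $k$. The quantity $v-\sum_cN_c$ has thus increased by at least $D_{c,d}$, and it always lies in $[-4p,4p]$.

We perform rounds as long as there is a type with $D_{c,d}\geq\eta p$. There are at most $8/\eta$ of them and they lead to $G^\flat$. We then flip $\rho_3$-pairs until none is left, which gives $G^\circ$. In this graph $N_c=p$ and $D_{c,d}<\eta p$ for all $c,d$. At most $2\eta p$ edges then belong to a $\rho_2$-pair of any given type.

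For the last statement, let $\varphi$ and $\varphi'$ be the values of $\sigma_d^{-1}\sigma_c$ before and after a round of type $(c,d)$. Write $|\cdot|$ for the minimal number of transpositions in a factorization. Each flip merges two cycles, so $\psi=\varphi^{-1}\varphi'$ satisfies $|\psi|+|\psi^{-1}\varphi'|=|\varphi'|$. By a theorem of Biane \cite{Biane}, this equality means that the cycles of $\psi$ form a non-crossing partition of each cycle of $\varphi'$, with the induced cyclic orders. The permutation $\psi$ moves $j\leq2k$ points, and once they are chosen there are at most $4^j$ such partitions. The type and $\psi$ determine the initial graph.
\end{proof}

\subsection{Assemblies} \label{sec:Assemblies}

The passage from $G^\circ$ back to $G^\flat$ is a sequence of joins. Such sequences are recorded by the following objects.

\begin{definition}[Assemblies]
Let $\tau=(\tau_0,\dotsc,\tau_3)$ be four permutations of a set of $p$ {\bf sites}. For each color $d$, consider the bipartite graph which joins every site to the cycles of $\tau_a,\tau_b,\tau_c$ containing it. We say that $\tau$ is an assembly if those four graphs are forests. We set $J(\tau)=\sum_c|\tau_c|$, where $|\tau_c|$ is $p$ minus the number of cycles of $\tau_c$. The number of assemblies with $J(\tau)=J$ is denoted $A(p,J)$.
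\end{definition}

\begin{lemma} \label{lemma:Assembly}
If a graph $(\sigma_c)$ undergoes $J$ joins, it becomes $(\sigma_c\tau_c)$ for an assembly $\tau$ on its white vertices with $J(\tau)=J$. Moreover
\begin{equation} \label{AssemblyLower}
m_p\geq\frac1{p!}\sum_JA(p,J).
\end{equation}
\end{lemma}

\begin{proof}
Each join of a color other than $d$ merges two distinct $\hat d$-bubbles. The corresponding transpositions thus form a forest on the white vertices. The cycles of a product of transpositions which form a forest are the vertex sets of its trees. This proves the first statement.

Conversely, start from $p$ melons, which can be labeled in $p!$ ways, and from an assembly. Write each cycle as a product of transpositions along a path, and perform the corresponding flips. At each step the $\hat d$-bubbles are the trees formed by the transpositions already used whose color is not $d$. All flips are therefore joins and the outcome is in $\cM_p$.

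Joins only merge faces. The white vertex of the site $i$ and the black vertex of the site $j$ thus lie on a common $\{a,b\}$-face if and only if $i$ and $j$ are connected by transpositions of colors $a$ and $b$. If $i\neq j$, there is at most one path between them in the forest of colors $1,2,3$, so this fails for at least one pair of colors. The outcome therefore determines the initial melons, and then $\tau$.
\end{proof}

\begin{proposition} \label{prop:Assemblies}
Let $\Theta(p,J)=p^{\,p-J}A(p,J)/p!$. There is a real number $\lambda$ with the following properties.
\begin{enumerate}
\item $\Theta(p,J)\leq C^p$ for all $J$. For each $\xi>0$ there is $\theta>0$ such that $\Theta(p,J)\leq e^{(\lambda+\xi)p}$ when $J\geq(4/3-\theta)p$ and $p$ is large.
\item $\sum_JA(p,J)/p!\geq p^{p/3}e^{\lambda p-o(p)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe assemblies by finitely many local types. Choose a root site in every tree of the four forests. A cycle of $\tau_c$ has a unique site $i_1$ which is closest to the root in the forest missing the color $c+1$ (modulo 4). Write the cycle as $(i_1\dotsb i_t)$ and replace it with the directed {\bf links} $i_1\to i_2\to\dotsb\to i_t$ of color $c$. There are $J$ links in total. For each $d$, the links of the three other colors form a rooted forest on the sites.

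The type of a link of color $c$ records $c$ and which of its ends is the parent in each of its three forests. In the forest missing $c+1$, the parent is required to be the tail. The type of a site records, for each color, the type of its outgoing link and that of its incoming link, when they exist. A site is required to have at most one parent in each forest.

A {\bf configuration} is an assignment of types to the sites, together with a bijection between the outgoing and the incoming half-links of each link type. The construction above is a bijection between rooted assemblies and the configurations whose four link graphs are acyclic. The inverse closes each directed path into a cycle and takes the sites without a parent as roots.

Let $px_t$ be the number of sites of type $t$ and $py_e$ the number of links of type $e$. The vector $x$ lies in a rational polytope $\cP$. It is defined by $x_t\geq0$, $\sum_tx_t=1$ and the equality of the numbers of outgoing and incoming half-links of each type. The $y_e$ are linear functions of $x$. Each link provides a parent in three forests, so $|y|=\sum_ey_e\leq4/3$. Equality holds when every site has a parent in all four forests. By Stirling's formula, the number of configurations with a given $x$, divided by $p!$, is
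\begin{equation} \label{Stirling}
\frac{\prod_e(py_e)!}{\prod_t(px_t)!}=p^{\,p|y|-p}\,e^{p\Phi(x)+O(\log p)},\qquad
\Phi(x)=1-|y|+\sum_ey_e\log y_e-\sum_tx_t\log x_t .
\end{equation}
The function $\Phi$ is continuous on $\cP$. Let $\cP_0$ be the face $|y|=4/3$. Attaching $k$ 3-chains to a melon gives an assembly with $p=3k+1$ and $J=4k$, so $\cP_0$ is not empty by compactness. We define
\begin{equation} \label{Lambda}
\lambda=\max_{x\in\cP_0}\Phi(x).
\end{equation}
There are polynomially many values of $x$ at fixed $p$. The first item thus follows from \eqref{Stirling} and the continuity of $\Phi$.

For the second item, fix a rational point $x\in\cP_0$ with $\Phi(x)$ close to $\lambda$, and let $p$ be a multiple of its denominators. Take a uniform configuration with these frequencies. In each link graph every site has exactly one parent, so its cycles are those of the parent map. At most $\sqrt p$ of them are longer than $\sqrt p$.

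To count the shorter ones, follow the parents of a site $i$, revealing the links one at a time and stopping when a site is repeated. At each of the first $\sqrt p$ steps, a half-link of some type $e$ with $y_e>0$ is matched with one of at least $py_e-\sqrt p$ equally likely half-links. At most one of those belongs to $i$. The probability that $i$ lies on a cycle of length at most $\sqrt p$ is therefore $O(p^{-1/2})$.

It follows that at least half of the configurations have $O(\sqrt p)$ cycles. Deleting one link from each cycle gives a rooted assembly with $O(\sqrt p)$ roots. Each assembly is obtained in at most $p^{O(\sqrt p)}$ ways, since it is enough to specify the roots and the deleted links with their types. With \eqref{Stirling} we get $\sum_JA(p,J)/p!\geq p^{p/3}e^{p\Phi(x)-o(p)}$. The other values of $p$ are reached by adding a bounded number of isolated sites, at a polynomial cost.
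\end{proof}

\subsection{Graphs with few $\rho$-pairs} \label{sec:Rigid}

We now turn to the components of $G^\circ$ which are not melons. This is where short faces are used.

\begin{definition}[Shortcuts]
A shortcut of colors $(a,b;d)$ is a triple $(A,\Gamma,e)$, where $A$ is an $\{a,b\}$-face and $\Gamma$ is a cycle of length at most 15. The edge $e$ is the only edge of color $d$ of $\Gamma$ which touches $A$, and it has exactly one endpoint on $A$. Two shortcuts are disjoint if their subgraphs $A\cup\Gamma$ have no common vertex.
\end{definition}

\begin{lemma} \label{lemma:Shortcuts}
There are constants $\eta_0,\delta_0>0$ with the following property. Let $H\in\cM_s$ have no melon and at most $\eta_0s$ edges which belong to a $\rho$-pair. Then $H$ has at least $\delta_0s$ pairwise disjoint shortcuts with the same colors.
\end{lemma}

\begin{proof}
Say that a vertex is clean if no endpoint of an edge of a $\rho$-pair lies within distance 6 of it. The degrees are bounded, so we can choose $\eta_0$ such that the proportion of vertices which are not clean is at most $1/1000$. We claim the following.
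\begin{quote}
$(*)$ Let $x,y$ be joined by an edge of color $a$ and lie within distance 6 of a clean vertex. Then they do not lie on a common face without the color $a$.
\end{quote}
Suppose that they lie on a common $\{c,d\}$-face. The edges of color $c$ at $x$ and $y$ share that face and an $\{a,c\}$-face. They do not form a $\rho$-pair, so they are the same edge, and likewise for the color $d$. The edges of color $b$ at $x$ and $y$ then share three faces and are also the same edge. Hence $x,y$ form a melon, which is excluded. This proves $(*)$. In particular, no face of length 2 goes through a clean vertex.

A {\bf corner} is a vertex $u$ together with one of the three splittings $\{a,b\}|\{c,d\}$ of the colors. Let $A$ and $Z$ be the $\{a,b\}$-face and the $\{c,d\}$-face through $u$, and give the corner the weight $1/|A|+1/|Z|$, where $|\cdot|$ is the length. There are $6s$ corners, and their total weight is the number of faces. By \eqref{Euler} the {\bf mean weight is at least $1/3$}.

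A corner at a clean vertex is of the first kind if one of its faces has length 4 and the other has length at most 12. It is of the second kind if both have length 6. Any other corner at a clean vertex has weight at most $1/4+1/14=1/3-1/84$. Corners of the first kind have weight at most $1/2$, and all corners have weight at most 1.

Let $\alpha$ be the proportion of corners of the first kind, $\beta$ that of corners at vertices which are not clean, and $\chi$ that of the remaining corners which are not of the second kind. The bound on the mean gives $\chi\leq14\alpha+56\beta$. Hence either $\alpha\geq1/1000$, or more than $9/10$ of the corners are of the second kind.

We now find shortcuts at those corners. If $Z\cap A=\{u\}$, then $\Gamma=Z$ gives a shortcut with face $A$. Suppose instead that two vertices of $Z\cap A$, consecutive along $Z$, are both white or both black. The arc of $Z$ between them has even length, so exactly one of its two end edges has color $d$. Closing this arc by a shortest path along $A$ gives a shortcut with face $A$.

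\begin{description}
\item[First kind] We name the colors so that $|A|=4$. By $(*)$, $Z\cap A$ is a single vertex or a pair of opposite vertices of $A$. One of the two situations above holds.

\item[Second kind] Assume that neither situation holds. Then $Z\cap A$ contains both white and black vertices. By $(*)$, a white and a black one are adjacent on neither hexagon, so they are antipodal on both. Therefore $Z\cap A=\{u,u'\}$, and one arc of $Z$ from $u$ to $u'$ has colors $c,d,c$. Closing it along $A$ gives a cycle $\Gamma$ with a single edge $e$ of color $d$. Let $A'$ be the $\{a,b\}$-face through the $c$-neighbor of $u$. By $(*)$ it contains exactly one endpoint of $e$, so $(A',\Gamma,e)$ is a shortcut. Moreover $A'$ is a hexagon if the corner of that neighbor is also of the second kind. When more than $9/10$ of the corners are of the second kind, this additional condition is met by at least $8/10$ of all corners.
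\end{description}

In all cases, at least $\kappa s$ vertices $u$ have a shortcut contained in the ball of radius 6 around $u$. A fixed proportion of them have the same colors and are at mutual distances larger than 12.
\end{proof}

\begin{proposition} \label{prop:Encoding}
The number of graphs $H\in\cM_s$ with $v$ bubbles is at most
\begin{equation} \label{EncodingBound}
(s!)^2\,C^s\,s^{(s-v)/3}.
\end{equation}
If one only counts the graphs which satisfy the hypotheses of Lemma \ref{lemma:Shortcuts}, this bound can be multiplied by $s^{-\delta_0s/6}$.
\end{proposition}

\begin{proof}
Fix the order $a,b,c,d$ of the colors and the numbers $F_{ab},v_c,v_d$. We count the graphs which have $g\geq0$ disjoint shortcuts $(A_i,\Gamma_i,e_i)$ of colors $(a,b;d)$, by revealing their edges in three steps.

We use two ways of revealing edges. An arbitrary set of $j$ edges of one color can be specified in at most $2^ss^j$ ways. Next, suppose that we know all edges of colors $a,b$ and some edges of a third color. Consider further edges of that color, each of which has both ends in one connected component of this known three-colored subgraph. By planarity they are non-crossing chords in the faces of the subgraph. They are thus specified by their endpoints and by parenthesis words, in at most $C^s$ ways. We call this a planar completion.

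\begin{description}
\item[Colors $a$ and $b$] There are at most $2^ss^{s-F_{ab}}$ permutations with $F_{ab}$ cycles. This gives at most $(s!)^2C^ss^{-F_{ab}}$ choices for $(\sigma_a,\sigma_b)$.

\item[Color $c$] View the edges of color $c$ as a graph whose nodes are the $\{a,b\}$-faces. It has $v_d$ components. We reveal a spanning forest and then make a planar completion, in at most $C^ss^{F_{ab}-v_d}$ ways.

\item[Color $d$] View the edges of color $d$ as a graph on the same nodes. It has $v_c$ components. Let $E$ be the set of edges of color $d$ on the cycles $\Gamma_i$, other than the $e_i$. We reveal a spanning forest $T$ of $E$, and then the rest of $E$ by a planar completion.

All edges of $\Gamma_i$ but $e_i$ are now known. The edge $e_i$ is therefore determined by its white endpoint and by the word of colors along $\Gamma_i$. This costs a factor $C^s$ for all $i$ together.

No edge of $E$, and no $e_j$ with $j\neq i$, touches $A_i$. Hence $T\cup\{e_1,\dotsc,e_g\}$ is still a forest. We extend it to a spanning forest and finish with a planar completion. Only $F_{ab}-v_c-g$ edges have been specified individually, so there are at most $C^ss^{F_{ab}-v_c-g}$ choices.
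\end{description}

The total is at most $(s!)^2C^ss^{F_{ab}-v_c-v_d-g}$. By \eqref{Euler}, the mean of $F_{ab}-v_c-v_d$ over the six pairs $\{a,b\}$ is $(2s+v-3v)/6=(s-v)/3$. For each graph we use the best pair, with $g=0$, and we get \eqref{EncodingBound}. Under the hypotheses of Lemma \ref{lemma:Shortcuts}, one of the pairs allows $g\geq\delta_0s$, which lowers the mean by $\delta_0s/6$. The sums over the colors and over the numerical parameters are absorbed in $C^s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Typical colored triangulations of 3-manifolds} \label{sec:Typical}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Structure and enumeration}

\begin{theorem} \label{thm:Structure}
With $\lambda$ given by \eqref{Lambda},
\begin{equation} \label{Growth}
m_p=p^{p/3}\,e^{\lambda p+o(p)} .
\end{equation}
Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that the following holds with probability at least $1-p^{-\delta p}$ under $\PP_p$, for $p$ large. Flips of $\rho_2$-pairs turn $G$ into a graph $G^\flat$ with at most $\varepsilon p$ bubbles. Flips of $\rho_3$-pairs then turn $G^\flat$ into a disjoint union of melons and a graph $H$ of size at most $\varepsilon p$.
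\end{theorem}

In terms of $n=2p$, Equation \eqref{Growth} reads $M_3(n)/n!=n^{n/6}\gamma^{\,n+o(n)}$ with $\gamma=2^{-1/6}e^{\lambda/2}$.

\begin{proof}
The lower bound in \eqref{Growth} follows from \eqref{AssemblyLower} and Proposition \ref{prop:Assemblies}.

Fix $0<\varepsilon<1$ and set $\eta=\eta_0\varepsilon/24$. To each $G\in\cM_p$ we associate graphs $G^\flat$ and $G^\circ$ as in Lemma \ref{lemma:Reduction}. Let $H$ be the union of the components of $G^\circ$ which are not melons. Denote by $s$ its size, by $v_H$ its number of bubbles, by $w$ the number of bubbles of $G^\flat$, and by $J$ the number of flips from $G^\flat$ to $G^\circ$. Lemma \ref{lemma:Flip} gives
\begin{equation} \label{Balance}
w+3J=4(p-s)+v_H .
\end{equation}

We count the graphs $G^\flat$ at fixed $s,v_H,w,J$. Such a graph is determined by the vertex sets of $H$, by $H$ itself, by the pairing of the remaining vertices into melons, and by the assembly of Lemma \ref{lemma:Assembly}. By Proposition \ref{prop:Encoding}, their number divided by $(p!)^2$ is at most
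\begin{equation}
\frac{1}{(p!)^2}\binom ps^2(s!)^2C^ss^{(s-v_H)/3}\,(p-s)!\,A(p,J)
\;\leq\;C^ss^{(s-v_H)/3}\,p^{\,s+J-p}\,\Theta(p,J).
\end{equation}
Since $v_H\leq4s$, we have $s^{(s-v_H)/3}\leq(p/s)^sp^{(s-v_H)/3}$. Using \eqref{Balance}, the bound becomes
\begin{equation} \label{MainBound}
\Bigl(\frac{Cp}{s}\Bigr)^s\;\Theta(p,J)\;p^{(p-w)/3},
\end{equation}
where the first factor is 1 for $s=0$. If $s\geq\varepsilon p$, at most $24\eta p\leq\eta_0s$ edges of $H$ belong to a $\rho$-pair. The bound \eqref{MainBound} can then be multiplied by $s^{-\delta_0s/6}$.

We now count the graphs $G$ which lead to a given $G^\flat$. There are at most $8/\eta$ rounds, and each has at most $w$ flips because every flip creates a bubble. By \eqref{RoundCost} there are at most $C_\varepsilon^p$ such graphs. There is also $\varepsilon'\in(0,\varepsilon]$ such that there are at most $e^{\varepsilon p}$ of them when $w\leq\varepsilon'p$ and $p$ is large.

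The first two factors of \eqref{MainBound} are at most $C^p$, and the parameters take polynomially many values. The graphs with $s\geq\varepsilon p$ or $w\geq\varepsilon'p$ thus contribute at most $p^{p/3-2\delta p}$ to $m_p$, for some $\delta>0$ and large $p$. Comparing with the lower bound on $m_p$ proves the second statement.

For the other graphs, \eqref{Balance} gives $J\geq(4/3-2\varepsilon)p$. Let $\xi>0$. If $\varepsilon$ is small enough, Proposition \ref{prop:Assemblies} gives $\Theta(p,J)\leq e^{(\lambda+\xi)p}$, and the factor $(Cp/s)^s e^{\varepsilon p}$ is at most $e^{\xi p}$. Those graphs then contribute at most $p^{p/3}e^{(\lambda+3\xi)p}$ for large $p$. This proves \eqref{Growth}.
\end{proof}

\subsection{The number of vertices}

The existence of the growth constant allows us to show that a typical graph contains many 3-chains. This in turn gives the cost of six tetrahedra.

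\begin{proposition} \label{prop:Ratio}
For all $p\geq1$, $m_{p+3}\leq Cp\,m_p$.
\end{proposition}

\begin{proof}
A {\bf tube} is a set of six vertices $x_i,\bar x_i$, $i=1,2,3$, arranged as in a 3-chain with colors $(c_0,c_1,c_2,c_3)=(1,2,3,0)$. Explicitly:
\begin{itemize}
\item the pairs $x_1\bar x_1$, $x_2\bar x_2$, $x_3\bar x_3$ are joined by the colors $\{0,3\}$, $\{0,1\}$, $\{1,2\}$ respectively;
\item the edges $x_1\bar x_2$ and $x_2\bar x_1$ have color 2, and the edges $x_2\bar x_3$ and $x_3\bar x_2$ have color 3;
\item the four remaining edges lead to other vertices.
\end{itemize}
Let $t(G)$ be the number of tubes. Attaching a 3-chain modifies a bounded number of edges, so it increases $t$ by at most a constant $K\geq1$.

Every tube of a graph of $\cM_{p+3}$ comes from attaching a 3-chain to a graph of $\cM_p$. Indeed, the edges of color 0 at $x_3$ and $\bar x_3$ form a $\rho_3$-pair. Once it is flipped, $x_3$ and $\bar x_3$ are joined by three edges, so their edges of color 3 form a $\rho_3$-pair. Continuing in this way, four flips detach three melons and stay in $\cM_{p+3}$. The ends of a 3-chain are arbitrary by Lemma \ref{lemma:Chain}, so we have the identity
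\begin{equation} \label{TubeIdentity}
\langle t\rangle_{p+3}=p^2m_p .
\end{equation}

Let $0<\theta<1/3$ and $j=\lfloor\theta p\rfloor$. We attach $j$ tubes one after the other to a graph with $t\leq\theta p$. Each step can be performed in at least $p^2$ ways and undone in at most $(K+1)\theta p$ ways. By \eqref{Switching},
\begin{equation}
\PP_p(t\leq\theta p)\leq\Bigl(\frac{(K+1)\theta}{p}\Bigr)^j\frac{m_{p+3j}}{m_p}\leq(C\theta)^je^{o(p)} .
\end{equation}
The second inequality follows from \eqref{Growth}, and its constant $C$ does not depend on $\theta$. For a small enough $\theta$ this probability goes to zero. Hence $\EE_pt\geq\theta p/2$ for large $p$, and \eqref{TubeIdentity} gives the result.
\end{proof}

\begin{theorem} \label{thm:Vertices}
There are constants $C,\kappa>0$ such that, for $p$ large,
\begin{equation}
\PP_p\bigl(\kappa p^{2/3}\leq v\leq Cp^{2/3}\bigr)\geq1-e^{-\kappa p^{2/3}} .
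\end{equation}
Moreover
\begin{equation} \label{Ratio}
\kappa p^{1/3}\leq\frac{m_{p+1}}{m_p}\leq Cp^{1/3}.
\end{equation}
\end{theorem}

In particular, the probability that a uniform colored triangulation of an orientable 3-manifold has $O(\log n)$ vertices goes to zero.

\begin{proof}
By Proposition \ref{prop:Ratio}, $m_{p+3i}\leq(Cp)^im_p$ for $i\leq2p$. We compare $\cM_p$ with larger sizes through two operations.

\begin{description}
\item[Lower bound] Add a melon and join it, with the color 0, to a white vertex of $G$. There are $p$ ways to do this, and $v$ increases by one. The two new vertices form a $\hat0$-bubble, which determines the operation. It can thus be undone in at most $v(G')$ ways. Applying \eqref{Switching} $3i$ times, we get
\begin{equation}
\PP_p(v\leq i)\leq\Bigl(\frac{4i}{p}\Bigr)^{3i}\frac{m_{p+3i}}{m_p}\leq\Bigl(\frac{Ci^3}{p^2}\Bigr)^i .
\end{equation}
This is at most $e^{-i}$ for $i=\lfloor\kappa p^{2/3}\rfloor$ with $\kappa$ small.

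\item[Upper bound] Fix a color $d$ and an order of the three other colors. Choose a white vertex $u$ outside a largest $\hat d$-bubble, in at least $v_d-1$ ways. Its bubble has at most $p/2$ white vertices, so there are at least $p/2$ choices for a white vertex $u'$ in another $\hat d$-bubble. Attach a 2-chain from $u$ to $u'$. By Lemma \ref{lemma:Chain}, $v_d$ decreases by one and the operation can be undone in at most $p+2$ ways. Writing $(x)_j$ for the falling factorial, \eqref{Switching} gives
\begin{equation}
\bigl\langle(v_d-1)_j\bigr\rangle_p\leq6\,\bigl\langle(v_d-1)_{j-1}\bigr\rangle_{p+2}.
\end{equation}
Iterating this $3i$ times, for $i\leq p$, we find
\begin{equation} \label{Moments}
\EE_p\,(v_d-1)_{3i}\leq6^{3i}\,\frac{m_{p+6i}}{m_p}\leq(Cp^2)^i .
\end{equation}
By Markov's inequality, $\PP_p(v_d>3i+L)\leq(Cp^2/L^3)^i$. Take $i=\lceil p^{2/3}\rceil$ and let $L$ be a large multiple of $p^{2/3}$. The probability is then at most $e^{-i}$, and we sum over the four colors.
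\end{description}

It remains to prove \eqref{Ratio}. The case $i=1$ of \eqref{Moments} gives $\EE_pv\leq Cp^{2/3}$. A single melon insertion then yields $p\,m_p\leq\langle v\rangle_{p+1}\leq Cp^{2/3}m_{p+1}$, which is the lower bound. Using it twice, together with Proposition \ref{prop:Ratio}, we get $m_{p+1}\leq Cp^{-2/3}m_{p+3}\leq Cp^{1/3}m_p$.
\end{proof}

\subsection{Topology}

The effect of flips on topology is classical, and we refer to \cite{Lins, BG} for the proof of the following statement.

\begin{proposition} \label{prop:Topology}
Let $G\in\cM_p$ be connected and represent the manifold $M$.
\begin{itemize}
\item The flip of a $\rho_2$-pair gives a connected graph which represents $M$.
\item If the flip of a $\rho_3$-pair disconnects $G$, then $M$ is a connected sum of the manifolds represented by the two components. Otherwise the new graph represents a manifold $M'$ such that $M\cong M'\#(S^2\times S^1)$.
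\end{itemize}
\end{proposition}

\begin{theorem} \label{thm:Topology}
A uniform colored triangulation of an orientable 3-manifold with $n$ tetrahedra is connected with probability $1-O(n^{-1/3})$. For each $\varepsilon>0$ there is $\delta>0$ such that, for large $n$ and given that it is connected, it represents with probability at least $1-n^{-\delta n}$ a manifold
\begin{equation}
M\cong M'\,\#\,\underbrace{(S^2\times S^1)\#\dotsb\#(S^2\times S^1)}_{h\text{ times}},\qquad \Bigl|h-\frac n6\Bigr|\leq\varepsilon n,
\end{equation}
where $M'$ has a colored triangulation with at most $\varepsilon n$ tetrahedra.
\end{theorem}

The first Betti number, the rank of the fundamental group and the Heegaard genus of $M$ are therefore all equal to $(1/6+o(1))n$ with high probability.

\begin{proof}
If $G$ is not connected, choose a white vertex $u$ in a component of size at most $p/2$. For $d=0,1,2,3$ in turn, attach a 2-chain with unused color $d$ from $u$ to a white vertex of $G$ outside that component. This is allowed by Lemma \ref{lemma:Chain}, because the earlier chains have not merged any $\hat d$-bubbles of $G$. There are at least $(p/2)^4$ choices, and the four chains can be undone in reverse order from the knowledge of $u$. By \eqref{Switching} and \eqref{Ratio},
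\begin{equation}
\PP_p(G\text{ is not connected})\leq\frac{p+8}{(p/2)^4}\,\frac{m_{p+8}}{m_p}\leq Cp^{-1/3}.
\end{equation}

Now let $G$ be connected and satisfy the conclusion of Theorem \ref{thm:Structure}. We keep the notation of its proof and let $q$ be the number of components of $H$. The graph $G^\flat$ is connected and represents $M$, while $G^\circ$ has $p-s+q$ components. By \eqref{Balance}, the number of flips of $\rho_3$-pairs which do not create a component is
\begin{equation}
h=J-(p-s+q-1)=\frac{p-s-w+v_H-3q}{3}+1 .
\end{equation}
Since $4q\leq v_H\leq4s$ and $s,w\leq\varepsilon p$, we have $|h-p/3|\leq\varepsilon p+1$.

Melons represent spheres. By Proposition \ref{prop:Topology}, $M$ is thus the connected sum of $h$ copies of $S^2\times S^1$ with a connected sum $M'$ of the manifolds represented by the components of $H$. A connected sum of colored graphs is obtained by deleting one vertex from each of two graphs and joining the hanging edges of equal colors \cite{FGG}. Hence $M'$ has a colored triangulation with at most $\max(2s,2)\leq\varepsilon n$ tetrahedra.
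\end{proof}

\end{document}
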